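\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{crlr}[theorem]{Corollary}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\n}{\mf{n}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wg}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cd}{cd}
\numberwithin{equation}{section}

\title[Finiteness properties and weak commutativity]{Higher finiteness properties of the weak commutativity construction for Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
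\keywords{Lie algebras, weak commutativity, homological finiteness properties, Novikov homology}
\subjclass[2020]{17B55, 20J05}

\begin{document}

\begin{abstract}
Let $\chi(\g)$ be the weak commutativity construction of a Lie algebra $\g$ in characteristic different from $2$. We prove that $\chi(\g)$ is of type $FP_n$ whenever $\g$ is of type $FP_n$ and $\g'$ is of type $FP_{\lfloor n/3\rfloor}$. The index $\lfloor n/3\rfloor$ is optimal, and the converse holds if $\g$ is defined by homogeneous relators. For arbitrary $\g$ we compute the ideal $R$ of $\chi(\g)$ and determine exactly when $\chi(\g)/W$ is of type $FP_n$. For finitely generated $\g$ we determine exactly when $W$ is finite dimensional. We also show that $\chi(\g)$ can fail to be of type $FP_4$ while $\chi(\g)/W$ is of type $FP_\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Sidki \cite{Sidki} attached to a group $G$ the group $\chi(G)$ generated by two copies of $G$ in which every element commutes with its own copy. Bridson and Kochloukova \cite{BK} proved that this construction preserves finite presentability and type $FP_2$, but not type $FP_3$. Kochloukova \cite{Koch} studied the $\Sigma$-invariants of $\chi(G)$ in dimensions $1$ and $2$, and showed that $\chi(G)'$ is of type $FP_n$ exactly when $G'$ is.

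The version for Lie algebras is due to Mendon\c{c}a \cite{Men1}. Throughout, Lie algebras are taken over a field $K$ of characteristic different from $2$, and
\[\chi(\g)=\langle \g,\g^\psi \mid [x,x^\psi]=0 \text{ for all } x\in\g\rangle ,\]
where $x\mapsto x^\psi$ is an isomorphism onto a second copy of $\g$. There are abelian ideals $R\subseteq W$ of $\chi(\g)$ such that $\chi(\g)/W$ embeds in $\g\oplus\g\oplus\g$ and $W/R\simeq H_2(\g;K)$. It is proved in \cite{Men1} that finite presentability and type $FP_2$ pass from $\g$ to $\chi(\g)/W$ and to $\chi(\g)$, that $\chi(\mf f)$ is not of type $FP_3$ for $\mf f$ free non-abelian, and that $W$ is finite dimensional if $\g$ is of type $FP_2$ and $\g'/\g''$ is finite dimensional. The sequel \cite{Men2} computes $\dim R$ for free nilpotent algebras of class $2$ and $3$, and shows that $R$ is infinite dimensional for free algebras of rank at least $3$.

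Here we treat type $FP_n$ for all $n$, and we compute $R$ in general. We write
\[Q=\g/\g',\qquad S=\mc U(Q),\qquad M=\g'/\g'',\]
so that $S$ is a polynomial ring and $M$ is an $S$-module.

Let $F\supseteq K$ be a field that is complete for a non-archimedean absolute value trivial on $K$. A \emph{character} is a $K$-linear map $\lambda:\g\to F$, for any such $F$, with $\lambda(\g')=0$. It is \emph{unbounded} if $|\lambda(x)|>1$ for some $x$. Let $\hU_\lambda$ be the completion of $\mc U(\g)\otimes F$, on which $x\in\g$ acts by right multiplication by $x+\lambda(x)$. The \emph{depth} of $\lambda$ is
\[d(\lambda)=\inf\{\,i \mid H_i(\g;\hU_\lambda)\neq0\,\}\in\{0,1,\dots,\infty\}.\]
Unbounded characters have depth at least $1$, so the following condition is automatic for $n\le2$:
\begin{equation}\tag{$\ast_n$}
2d(\lambda)+d(-\lambda)>n\quad\text{for every unbounded character $\lambda$ of $\g$.}
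\end{equation}

\begin{theorem}\label{T1}
Let $n\ge1$. Then $\chi(\g)/W$ is of type $FP_n$ if and only if $\g$ is of type $FP_n$ and satisfies $(\ast_n)$.
\end{theorem}

This follows from a criterion for coabelian ideals of arbitrary Lie algebras (Theorem \ref{sigma}). Its model is the theorem of Bieri and Renz for groups \cite{BR}, in the Novikov form that goes back to Sikorav \cite{Sik}. Valuations were used for metabelian Lie algebras by Bryant and Groves \cite{BG}. Kochloukova and Mart\'inez-P\'erez studied subdirect sums in \cite{KM1}, and coabelian ideals of graded Lie algebras in \cite{KM2}. For fibre products of groups see \cite{Kuck}.

Next we replace the sufficient condition of \cite{Men1} on $W$ by an exact one.

\begin{theorem}\label{T2}
Let $\g$ be finitely generated. Then $R$ is finite dimensional if and only if $\wg^2_SM$ is. Hence $W$ is finite dimensional if and only if both $H_2(\g;K)$ and $\wg^2_SM$ are.
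\end{theorem}

Our main result on $\chi(\g)$ itself can be stated without characters.

\begin{theorem}\label{T3}
Let $n\geq1$. If $\g$ is of type $FP_n$ and $\g'$ is of type $FP_{\lfloor n/3\rfloor}$, then $\chi(\g)$ is of type $FP_n$. The converse holds whenever some automorphism of $\g$ induces $-1$ on $\g/\g'$.
\end{theorem}

Such an automorphism exists if $\g$ has a presentation whose relators are homogeneous in the usual degree. For these algebras the theorem settles all the properties $FP_n$. For example, $\chi(\g)$ is of type $FP_3$ if and only if $\g$ is of type $FP_3$ and $\g'$ is finitely generated. In Section \ref{examples} we show that $\lfloor n/3\rfloor$ cannot be lowered for any $n\ge3$, and that the converse can fail without the automorphism.

For general $\g$ one might hope that $\chi(\g)$ and $\chi(\g)/W$ always have the same finiteness properties. This is false, and what we can prove is the following.

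\begin{theorem}\label{T4}
Let $\g$ be of type $FP_n$, with $n\ge3$.
\begin{enumerate}
\item If $\wg_S^2M$ is finite dimensional, then $\chi(\g)$ is of type $FP_n$ if and only if $(\ast_n)$ holds.
\item If $\chi(\g)$ is of type $FP_3$, then $(\ast_3)$ holds. The converse is true if $\g$ is graded by the positive integers.
\item If $n>\cd\g'+\dim Q$, then $\chi(\g)$ is of type $FP_n$ if and only if $\wg^2_SM$ is finite dimensional and $(\ast_n)$ holds.
\end{enumerate}
There is a Lie algebra $\g$ such that $\chi(\g)/W$ is of type $FP_\infty$ but $\chi(\g)$ is not of type $FP_4$.
\end{theorem}

Part (3) determines when $\chi(\g)$ is of type $FP_\infty$ for every $\g$ of finite cohomological dimension. We do not obtain a single criterion valid for all $\g$ and $n$: the remaining cases all have $\wg^2_SM$ infinite dimensional. In particular, we do not know whether the grading is needed in (2).

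Finally, we describe $R$. Let $A=S\otimes_{\mc U(\g)}Aug(\mc U(\g))$ be the Alexander module of $\g$. Let $\partial$ be the Koszul differential on $\wg^\bullet_SA$ defined by the natural map $A\to S$.

\begin{theorem}\label{T5}
For every Lie algebra $\g$ there is an exact sequence of $S$-modules
\[H_3(\g;K)\longrightarrow \wg^3_SA\big/\partial\big(\wg^4_SA\big)\longrightarrow R\longrightarrow0 .\]
\end{theorem}

\section{Preliminaries}

Unadorned tensor products and exterior powers are over $K$, and carry the diagonal action. We write $H_i(\h)$ for $H_i(\h;K)$ and $\bar x$ for the image of $x$ in an abelian quotient.

\subsection{The construction}
Define $\alpha:\chi(\g)\to\g$ and $\beta=(\beta_1,\beta_2):\chi(\g)\to\g\oplus\g$ by
\[\alpha(x)=\alpha(x^\psi)=x,\qquad \beta(x)=(x,0),\qquad\beta(x^\psi)=(0,x),\]
and put $\rho=(\beta_1,\alpha,\beta_2)$. Then $L=\ker\alpha$, $D=\ker\beta$, $W=\ker\rho=L\cap D$ and $R=[\g,[L,\g^\psi]]$. We use the following results of \cite{Men1}.
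\begin{itemize}
\item $[x,y^\psi]=[x^\psi,y]$, these elements generate $D$ as an ideal, and $[L,D]=0$ (Section 3).
\item $P:=\rho(\chi(\g))=\{(x,y,z)\mid x-y+z\in\g'\}$ (equation (7.1)).
\item $L$ is finitely generated if $\g$ is (Proposition 5.1).
\item $\chi(\g)$ is of type $FP_2$ if $\g$ is, and $W/R\simeq H_2(\g)$ (Theorems 1.5 and 1.6).
\item Type $FP_n$ passes to retracts (Lemma 2.4).
\end{itemize}
Note that $\g$ is a retract of both $\chi(\g)$ and $P$. Since $\alpha(D)=\g'$, we have $\chi(\g)/(L+D)\simeq Q$. Thus $W$, $D/D'$ and $H_i(L)$ are $S$-modules.

\subsection{Finiteness conditions}
A \emph{null system} is a directed system of modules with zero direct limit.

\begin{lemma}[{\cite[Theorem 1.3]{Bieri}}]\label{BE}
For a left module $E$ over a ring $\Lambda$ and $n\ge1$, the following are equivalent.
\begin{enumerate}
\item $E$ is of type $FP_n$.
\item For every product $\prod\Lambda$, the map $(\prod\Lambda)\otimes_\Lambda E\to\prod E$ is bijective and $\Tor_i^\Lambda(\prod\Lambda,E)=0$ for $1\le i<n$.
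\item $\varinjlim\Ext^i_\Lambda(E,N_k)=0$ for all $i\le n$ and all null systems $(N_k)$.
\end{enumerate}
\end{lemma}

A subalgebra $\n\subseteq\h$ is of type $FP_n$ if and only if the $\mc U(\h)$-module $\mc U(\h)/\mc U(\h)\n$ is \cite[Section 2]{KM3}. If $\h$ is of type $FP_n$ and $\n$ is an ideal of finite codimension, then $H_i(\n)$ is finitely generated over the noetherian ring $\mc U(\h/\n)$ for $i\le n$. We abbreviate Lyndon--Hochschild--Serre to LHS.

\begin{lemma}\label{fdideal}
If $\mf a$ is a finite dimensional ideal of $\h$, then $\h$ is of type $FP_n$ if and only if $\h/\mf a$ is.
\end{lemma}

\begin{proof}
The functors $H^q(\mf a;-)$ preserve null systems. So the ``if'' part follows from Lemma \ref{BE} and the LHS spectral sequence. For the converse, assume inductively that $\h/\mf a$ is of type $FP_{n-1}$, and take a null system of $\h/\mf a$-modules. In the limit $E_2^{p,q}=0$ for $p<n$, so $\varinjlim H^n(\h/\mf a;N_k)$ embeds in $\varinjlim H^n(\h;N_k)=0$.
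\end{proof}

\begin{lemma}\label{support}
Let $\dim Q<\infty$. Let $\mc C$ be a class of finitely generated $S$-modules that contains the finite dimensional ones and is closed under quotients and extensions. If $B\in\mc C$, then $\mc C$ contains every finitely generated module $B_1$ such that $\Supp B_1\smallsetminus\Supp B$ consists of maximal ideals.
\end{lemma}

\begin{proof}
By prime filtrations, it suffices to show that $S/\mf p\in\mc C$ for $\mf p\in\Supp B$. The module $B/\mf pB$ has positive rank over $S/\mf p$, so it maps onto a non-zero ideal $I$ of $S/\mf p$. Then $I\in\mc C$, and $(S/\mf p)/I\in\mc C$ by noetherian induction.
\end{proof}

For a fixed finitely generated $B_0$, the lemma applies to the class of finitely generated $B$ such that $B\otimes B_0$ is finitely generated.

We also need a remark on change of rings. Let $C$ be a non-negative complex of projective left $\Lambda$-modules that is exact in degrees below $i$. It then splits in that range, so for every right module $X$
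\begin{equation}\label{bc}
H_j(X\otimes_\Lambda C)=0\quad(j<i),\qquad H_i(X\otimes_\Lambda C)\simeq X\otimes_\Lambda H_i(C).
\end{equation}
Moreover, $H_i(C)$ is finitely generated if $C_i$ is.

\section{Coabelian ideals and the quotient \texorpdfstring{$\chi(\g)/W$}{chi(g)/W}}

All seminorms are ultrametric and invariant under multiplication by $K^\times$. Seminorms on rings are submultiplicative, and the seminorm of a matrix is the maximum over its entries.

Let $U$ be a $K$-algebra and $B$ a commutative Banach $K$-algebra with $\|1\|=1$. The completion $U\hot B$ consists of the sums $\sum u\otimes b_u$ over a basis of $U$ with $\|b_u\|\to0$. Each seminorm $q\le\|\cdot\|$ on $B$ extends to $U\hot B$ as the maximum over the coefficients $b_u$. For $U=\mc U(\h)$ and $B=F$ we get the ring $\hU$ used to define the depth of characters of $\h$. If $|\lambda(x)|>1$, then $x+\lambda(x)$ is invertible in $\hU$, whence $d(\lambda)\geq1$.

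Let $H\ne0$ be a finitely generated module over a Banach ring, and let $e$ be a column of generators. If $\ep$ is a square matrix with $\ep e=e$, then $\|\ep\|\ge1$, since otherwise $1-\ep$ is invertible. So the quotient seminorm on $H$ defined by $e$ is not zero, and \emph{the completion of $H$ is non-zero}. Every endomorphism of $H$ is bounded.

\subsection{Two lemmas}
The first lemma adapts to modules the proof that a Banach ring has a multiplicative seminorm \cite[Theorem 1.2.1]{Berk}. It uses the smoothing procedures of \cite[1.3.2]{BGR}.

\begin{lemma}\label{val}
Let $H\neq0$ be a finitely generated left module over $\mc R=U\hot B$. There are a complete valued field $F$ and a contractive $K$-algebra homomorphism $B\to F$ such that $(U\hot F)\otimes_{\mc R}H\ne0$.
\end{lemma}

\begin{proof}
Fix a column $e$ of generators. Call a seminorm $q\le\|\cdot\|$ on $B$ \emph{admissible} if $q(\ep)\ge1$ for all matrices $\ep$ over $\mc R$ with $\ep e=e$. The given norm is admissible. So is the infimum of a chain of admissible seminorms, since only finitely many coefficients of $\ep$ have norm at least $1$. By Zorn's lemma there is a minimal admissible $q$. We compare it with three seminorms that are at most $q$.

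First let $q_1(b)=\inf\{q(\ep)\mid \ep e=be\}$. This is a seminorm because $B$ is central. Suppose that $\ep e=e$ and $q_1(\ep)<1$. For each of the finitely many coefficients $b$ of $\ep$ with $q(b)\ge1$, substitute in this equation a relation $be=\ep_be$ with $q(\ep_b)<1$. The result contradicts the admissibility of $q$. So $q_1$ is admissible and equals $q$, that is,
\begin{equation}\label{dagger}
\ep e=be\ \Longrightarrow\ q(b)\le q(\ep).
\end{equation}

Next let $q_2(b)=\lim q(b^m)^{1/m}$. Suppose that $\ep e=e$ and $q_2(\ep)<\theta<1$. All but finitely many coefficients of $\ep$ have $q\le\theta$, and the others satisfy $q(b^m)=O(\theta^m)$. Hence $q(\ep^m)=O(\theta^m)$, which is impossible as $\ep^me=e$. So $q_2=q$, and therefore $q(f^m)=q(f)^m$ for all $f\in B$.

Finally, fix $f$ with $q(f)\ne0$, and let $q_3(b)$ be the limit of the non-increasing sequence $q(bf^m)/q(f)^m$. If $\ep e=e$, then \eqref{dagger} gives $q(f)^m\le q(f^m\ep)$ for all $m$, so $q_3(\ep)\ge1$. Thus $q_3=q$, which gives $q(bf)=q(b)q(f)$.

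So $q$ is multiplicative. Let $F$ be the completed fraction field of $B/\ker q$. If $(U\hot F)\otimes_{\mc R}H=0$, then the identity matrix is a finite sum $\sum a_tr_t$, with matrices $a_t$ over $U\hot F$ and $r_t$ over $\mc R$ such that $r_te=0$. Approximate the $a_t$ by matrices $b^{-1}a_t'$, with $a'_t$ over $\mc R$ and a common denominator $b\in B$. Then $\ep=b-\sum a_t'r_t$ satisfies $\ep e=be$ and $q(\ep)<q(b)$, contrary to \eqref{dagger}.
\end{proof}

The second lemma is a polynomial form of Ranicki's criterion \cite{Ran}. As in \cite{HQ}, it will be applied to one variable at a time.

\begin{lemma}\label{onevar}
Let $E$ be a $\Lambda[y]$-module of type $FP_n$, where $n\ge1$. Suppose that $\Tor_i^{\Lambda[y]}(\Lambda((y^{-1})),E)=0$ for $i\le n$. Then $E$ is of type $FP_n$ over $\Lambda$.
\end{lemma}

\begin{proof}
The module $X=\prod(\Lambda[y])/(\prod\Lambda)[y]$ is isomorphic to the quotient of $\prod\Lambda((y^{-1}))$ by the families whose degrees are bounded above. It is therefore a right $\Lambda((y^{-1}))$-module, and $\Tor_i^{\Lambda[y]}(X,E)=0$ for $i\le n$ by \eqref{bc}. Hence for $i<n$
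\[\Tor_i^\Lambda(\textstyle\prod\Lambda,E)\simeq\Tor_i^{\Lambda[y]}((\prod\Lambda)[y],E)\simeq\Tor_i^{\Lambda[y]}(\prod(\Lambda[y]),E),\]
and Lemma \ref{BE} applies.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{sigma}
Let $\h$ be of type $FP_n$, with $n\ge1$, and let $\n\supseteq\h'$ be an ideal. Then $\n$ is of type $FP_n$ if and only if $d(\lambda)>n$ for every unbounded character $\lambda$ of $\h$ with $\lambda(\n)=0$.
\end{theorem}

\begin{proof}
Put $U=\mc U(\h)$. Suppose that $\n$ is of type $FP_n$, that $\lambda(\n)=0$ and that $|\lambda(x)|>1$. Take a free resolution $C'$ of $U/U\n$ that is finitely generated in degrees at most $n$. Then $H_q(\n;\hU_\lambda)=H_q(\hU\otimes_UC')$, and $x$ acts on it as $\lambda(x)+\theta$, where $\theta$ is a chain map lifting right multiplication by $x$ on $U/U\n$. In degrees at most $n$ the map $\theta$ is given by finite matrices over $U$, which have norm at most $1$. So $\lambda(x)+\theta$ is invertible in these degrees. Thus $x$ acts bijectively on $H_q(\n;\hU_\lambda)$ for $q<n$, and surjectively for $q=n$. As $\h/\n$ is abelian, the LHS spectral sequence gives $d(\lambda)>n$.

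For the converse, let $y_1,\dots,y_r$ be a basis of $\h/\n$, regarded as central variables over $U$. Put $\Lambda_j=U[y_{j+1},\dots,y_r]$. Make $\Lambda_0$ a right $U$-module through $x\mapsto x+\bar x$. This map extends to an automorphism of $\Lambda_0$, so the module is free. Let $C$ be a free resolution of $K$ over $U$, finitely generated in degrees at most $n$. Then $\Lambda_0\otimes_UC$ resolves $E=\Lambda_0\otimes_UK$, so $E$ is of type $FP_n$ over $\Lambda_0$. As a left $U$-module, $E$ is $K[y_1,\dots,y_r]$ with $x$ acting as $-\bar x$, and so $E\simeq U/U\n$. It suffices to prove by induction on $j$ that $E$ is of type $FP_n$ over $\Lambda_j$.

Assume this for $\Lambda_{j-1}=\Lambda_j[y_j]$, and let $\widehat\Lambda=\Lambda_j((y_j^{-1}))$, normed by $\|y_j\|=2$. If the claim fails for $\Lambda_j$, then by Lemma \ref{onevar} there is a least $i\le n$ with
\[H:=\Tor_i^{\Lambda_{j-1}}(\widehat\Lambda,E)\ne0.\]
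By the induction hypothesis, $H$ is finitely generated over $\widehat\Lambda$. These Tor groups are also the homology of $\mc R_0\otimes_UC$, where $\mc R_0=\widehat\Lambda[y_1,\dots,y_{j-1}]$. So $y_1,\dots,y_{j-1}$ act on $H$ as $\widehat\Lambda$-endomorphisms, and their norms are bounded by some $c\geq 1$.

Let $B$ be the completion of $K[y_1,\dots,y_r,y_j^{-1}]$ for the monomial norm in which $y_l$ has norm $c$, $2$ or $1$ according as $l<j$, $l=j$ or $l>j$. The ring $\mc R=U\hot B$ contains $\mc R_0$ and acts on the non-zero completion of $H$. Thus $\mc R\otimes_{\mc R_0}H\ne0$. Lemma \ref{val} gives a contractive map $B\to F$ with $\hU\otimes_{\mc R_0}H\ne0$.

Let $\lambda(x)$ be the image of $\bar x$ in $F$. This character vanishes on $\n$. It is unbounded, because the image of $y_j^{-1}$ has absolute value at most $1/2$. By \eqref{bc} we have $H_i(\h;\hU_\lambda)\simeq\hU\otimes_{\mc R_0}H\ne0$, a contradiction.
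\end{proof}

The next statement corresponds to the product formula of Bieri and Geoghegan \cite{BiGe}.

\begin{prop}\label{product}
Let $\lambda_1,\lambda_2$ be unbounded $F$-valued characters of Lie algebras $\h_1,\h_2$ of type $FP_n$. Let $\lambda=(\lambda_1,\lambda_2)$ be the resulting character of $\h_1\oplus\h_2$. Then $d(\lambda)\ge d(\lambda_1)+d(\lambda_2)$, with equality if the right-hand side is at most $n$.
\end{prop}

\begin{proof}
Let $C_t$ be the complex of free $\hU_t$-modules that computes the depth $d_t$ of $\lambda_t$. The depth of $\lambda$ is computed by extending the scalars of $C_1\otimes_FC_2$ from $\hU_1\otimes_F\hU_2$ to $\hU$. The K\"unneth formula and \eqref{bc} give the inequality. If $d_1+d_2\le n$, they also identify the homology in degree $d_1+d_2$ with
\[\hU\otimes_{\hU_1\otimes_F\hU_2}\big(H_{d_1}(C_1)\otimes_FH_{d_2}(C_2)\big).\]
Each $H_{d_t}(C_t)$ is non-zero and finitely generated, so its completion $V_t$ is non-zero. The ring $\hU$ acts on $V_1\hot_FV_2$, where $\|v_1\otimes v_2\|=\|v_1\|\|v_2\|$ by \cite[\S17]{Schn}. Hence the displayed module has a non-zero homomorphism to $V_1\hot_FV_2$.
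\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $\g$ is a retract of $P$, we may assume that $\g$ is of type $FP_n$. The ideal $P$ of $\g\oplus\g\oplus\g$ contains the derived subalgebra, and the characters that vanish on it are the triples $(\lambda,-\lambda,\lambda)$. Apply Theorem \ref{sigma} and Proposition \ref{product}.
\end{proof}

\section{The ideals \texorpdfstring{$R$ and $W$}{R and W}}

Let $\delta:\g\to A$ be the map $x\mapsto1\otimes x$. It satisfies $\delta[x,y]=\bar x\,\delta y-\bar y\,\delta x$, and it is universal among derivations of $\g$ into $S$-modules. The map $\partial:A\to S$ sends $\delta x$ to $\bar x$. Its kernel is $\Tor_1^{\mc U(\g)}(S,K)$, which $\delta$ identifies with $M$. On $\wg^\bullet_SA$ we have
\begin{equation}\label{koszul}
\bar x\,\omega=\partial(\delta x\wedge\omega)+\delta x\wedge\partial\omega .
\end{equation}
Extend $\delta$ to $\wg^k\g\to\wg^k_SA$ factor by factor. Take the Chevalley--Eilenberg differential $d$ with the signs
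\[d(x_1\wedge\dots\wedge x_k)=\sum_{i<j}(-1)^{i+j+1}[x_i,x_j]\wedge x_1\wedge\cdots\widehat{x_i}\cdots\widehat{x_j}\cdots\wedge x_k.\]
Each term $\bar x_i\,\delta x_1\wedge\cdots\widehat{\delta x_i}\cdots\wedge\delta x_k$ occurs $k-1$ times in the image of this sum under $\delta$, so
\begin{equation}\label{dd}
\delta d=(k-1)\,\partial\delta\quad\text{on }\wg^k\g .
\end{equation}
Put $T(\g)=\wg_S^3A/\partial(\wg_S^4A)$. By \eqref{dd}, $\delta$ induces a map $H_3(\g)\to T(\g)$. By \eqref{dd} and \eqref{koszul}, its image is annihilated by $Q$. This is the first map in Theorem \ref{T5}.

Define $b:\wg^2\g\to D$ by $b(x\wedge y)=[x,y^\psi]$. Then $\alpha b=d$.

\begin{lemma}\label{Dab}
There is an isomorphism of $S$-modules $\mu:D/D'\to\wg^2_SA$ with $\mu b=\delta$. It maps $(W+D')/D'$ onto the kernel of $\partial:\wg^2_SA\to A$.
\end{lemma}

\begin{proof}
Make $A\oplus A\oplus\wg^2_SA$ a Lie algebra by
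\[[(a_1,a_2,\omega),(a_1',a_2',\omega')]=(0,0,a_1\wedge a_2'-a_1'\wedge a_2).\]
Let $(q_1,q_2)\in Q\oplus Q$ act on the three summands as $q_1$, $q_2$ and $q_1+q_2$, and form the semidirect sum. The assignments
\[x\mapsto(\delta x,0,0)+(\bar x,0),\qquad x^\psi\mapsto(0,\delta x,0)+(0,\bar x)\]
are homomorphisms on $\g$ and $\g^\psi$, and they send $[x,y^\psi]$ to $(0,0,\delta x\wedge\delta y)$. So they define a homomorphism on $\chi(\g)$, whose restriction to $D$ induces $\mu$.

Conversely, the pairing $(x,y)\mapsto[x,y^\psi]+D'$ is alternating. By the Jacobi identity it is a derivation in each variable. It therefore factors through an $S$-linear map $\wg^2_SA\to D/D'$, which is inverse to $\mu$ on generators. Finally, $\partial\mu=\delta\alpha$ on $D$, and the last assertion follows because $\alpha(D')=\g''$ and $W=\ker(\alpha|_D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
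First consider a free Lie algebra $\mf f$. Then $W=R$ and $\mf f'$ is free. The central extension $W\rightarrowtail D\twoheadrightarrow\mf f'$ therefore splits, so $W\cap D'=0$. Consequently an element of $D$ is determined by its images under $\alpha$ and $\mu$. The module $A$ is free and $(\wg^\bullet_SA,\partial)$ is the usual Koszul resolution. By Lemma \ref{Dab} there is an isomorphism
\[\tau:T(\mf f)\to R(\mf f),\qquad \mu\tau=\partial .\]
Comparing images under $\alpha$ and $\mu$, we obtain for $x,y,z\in\mf f$ and $\xi\in\wg^3\mf f$
\begin{align}
[x,b(y\wedge z)]&=b([x,y]\wedge z+y\wedge[x,z])-\tau(\delta x\wedge\delta y\wedge\delta z),\label{id1}\\
b(d\xi)&=2\tau(\delta\xi).\label{id2}
\end{align}

Now let $\g=\mf f/\mf r$. Let $\mf r\wedge\mf f$ denote the kernel of $\wg^2\mf f\to\wg^2\g$, and let $J$ be the ideal of $\chi(\mf f)$ generated by $b(\mf r\wedge\mf f)$. The kernel of $\chi(\mf f)\to\chi(\g)$ is $\mf r+\mf r^\psi+J$, and it meets $D(\mf f)$ in $J$. Since $R(\mf f)$ maps onto $R(\g)$, we get $R(\g)=R(\mf f)/(J\cap R(\mf f))$.

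Let $N\subseteq T(\mf f)$ be the submodule generated by all $\delta r\wedge\delta x\wedge\delta y$ with $r\in\mf r$. The elements $x$ and $x^\psi$ act on $D$ in the same way, so \eqref{id1} shows that
\[J=b(\mf r\wedge\mf f)+\tau(N).\]
For $\eta\in\mf r\wedge\mf f$, the element $b(\eta)$ lies in $R(\mf f)$ exactly when $d\eta=0$. As $H_2(\mf f)=0$, this means that $\eta=d\xi$ for some $\xi\in\wg^3\mf f$. Moreover, $d\xi\in\mf r\wedge\mf f$ if and only if $\xi$ maps to a cycle of $\g$. By \eqref{id2}, $R(\g)$ is thus the quotient of $T(\mf f)/N$ by the elements $\delta\xi$, where $\xi$ runs over the lifts of the $3$-cycles of $\g$.

It remains to identify $T(\mf f)/N$. By the universal property, $A(\g)$ is the quotient of $A(\mf f)$ by the submodule generated by $\delta r$ and $\bar rA(\mf f)$ for $r\in\mf r$. By \eqref{koszul} we have $\bar r\,T(\mf f)\subseteq N$. Hence $T(\mf f)/N=T(\g)$.
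\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The modules $A$ and $T(\g)$ are finitely generated over $S$. Let $\mf p$ be a prime of $S$ other than $QS$. Then $\partial:A_{\mf p}\to S_{\mf p}$ is onto, so
\begin{equation}\label{local}
A_{\mf p}=M_{\mf p}\oplus S_{\mf p}e\quad\text{with }\partial e=1 .
\end{equation}
It follows that $\wg^kA_{\mf p}=\wg^kM_{\mf p}\oplus e\wedge\wg^{k-1}M_{\mf p}$ and $\partial(\wg^4A_{\mf p})=\wg^3M_{\mf p}$, where these exterior powers are over $S_{\mf p}$. The image of $H_3(\g)$ vanishes at $\mf p$. Therefore
\begin{equation}\label{Rloc}
R_{\mf p}\simeq T(\g)_{\mf p}\simeq(\wg^2_SM)_{\mf p}.
\end{equation}
A finitely generated $S$-module is finite dimensional exactly when its support consists of maximal ideals. This proves the first assertion. The second follows from $W/R\simeq H_2(\g)$.
\end{proof}

We collect the consequences that are needed later.

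\begin{crlr}\label{Wfacts}
Let $\g$ be of type $FP_2$.
\begin{enumerate}
\item $W$ is a finitely generated $S$-module, and $\Supp W\smallsetminus\Supp M$ consists of maximal ideals.
\item $W\cap D'$ is finite dimensional.
\item $W\subseteq L'$.
\end{enumerate}
\end{crlr}

\begin{proof}
The quotient $W/R$ is finite dimensional, so (1) follows from Theorem \ref{T5} and \eqref{Rloc}. The composite $T(\g)\to R\to\wg^2_SA$ is $\partial$. Thus $R\cap D'$ is a quotient of the third homology of $(\wg^\bullet_SA,\partial)$. This homology is finitely generated and annihilated by $Q$, which gives (2).

By \eqref{id1} and \eqref{id2} the image of $b$ is an ideal, so it equals $D$. An element of $W$ is therefore a sum $\sum[x_i,y_i^\psi]$ with $\sum[x_i,y_i]=0$. Such a sum equals $-\frac12\sum[x_i-x_i^\psi,y_i-y_i^\psi]\in L'$.
\end{proof}

\section{The property \texorpdfstring{$FP_n$ for $\chi(\g)$}{FPn for chi(g)}}

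Part (1) of Theorem \ref{T4} follows at once from Theorems \ref{T1} and \ref{T2} and Lemma \ref{fdideal}. We turn to arguments that allow $W$ to be infinite dimensional.

\subsection{Type \texorpdfstring{$FP_3$}{FP3}}

\begin{lemma}\label{suppH2}
If $\g$ is finitely generated, then $\Supp M\subseteq\Supp H_2(L)\cup\{QS\}$.
\end{lemma}

\begin{proof}
The map $\delta\beta_i$ is a $1$-cocycle of $\chi(\g)$ with values in $A$, on which $\chi(\g)$ acts through $\beta_i$. We have $\alpha\equiv\beta_1+\beta_2$ modulo $\g'$. So the cup product
\[c(u,v)=\delta\beta_1(u)\cdot\delta\beta_2(v)-\delta\beta_1(v)\cdot\delta\beta_2(u)\]
is a $2$-cocycle with values in $\Sym^2_SA$, on which $\chi(\g)$ acts through $\alpha$. Its restriction to $L$ defines an $S$-linear map $H_2(L)\to\Sym_S^2A$.

Given $x\in\g'$, choose $z\in D$ with $\alpha(z)=x$. Then $u=x-z$ and $v=x^\psi-z$ lie in $L$. From $[L,D]=0$ we get
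\[[u,v]=[u,x^\psi]=-[z,x^\psi]=-[z,v+z]=0.\]
So $u\wedge v$ is a cycle, and $c(u,v)=(\delta x)^2$. By polarization, the image of $H_2(L)$ contains the image of $\Sym_S^2M$. If $\mf p\ne QS$ and $M_{\mf p}\ne0$, the latter is non-zero at $\mf p$ by \eqref{local}.
\end{proof}

\begin{prop}\label{nec}
If $\chi(\g)$ is of type $FP_3$, then so is $P$.
\end{prop}

\begin{proof}
The retract $\g$ is of type $FP_3$. Take a null system $(N_k)$ of $\g$-modules, and consider the limit of the LHS spectral sequences for $\chi(\g)=L\rtimes\g$:
\[E_2^{p,q}=\varinjlim\Ext^p_{\mc U(\g)}(H_q(L),N_k)\ \Rightarrow\ \varinjlim H^{p+q}(\chi(\g);N_k).\]
As $H_0(L)$ and $H_1(L)$ are finite dimensional, $E_2^{p,q}=0$ for $p\le3$ and $q\le1$. The differentials into the row $q=0$ vanish because the extension splits. So $E_2^{0,2}$ and $E_2^{1,2}$ survive to $E_\infty$, and hence are zero. By Lemma \ref{BE}, $H_2(L)$ is finitely presented over $\mc U(\g)$.

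Lemma \ref{support} applies to the class of $S$-modules that are finitely presented over $\mc U(\g)$. By Lemma \ref{suppH2} and Corollary \ref{Wfacts}(1), this class contains $W$. We draw two conclusions. First, $W$ is finitely presented over $\mc U(P)$, because the kernel $\rho(L)$ of $P\to\g$ is finitely generated. Second,
\[M\otimes W\simeq H_1(\g';W)\simeq\Tor_1^{\mc U(\g)}(S,W)\]
is finitely generated over $S$. By Lemma \ref{support} again, so are $W\otimes W$ and $\wg^2W$.

Now take a null system of $P$-modules, and the limit spectral sequence
\[E_2^{p,q}=\varinjlim\Ext^p_{\mc U(P)}(\wg^qW,N_k)\ \Rightarrow\ \varinjlim H^{p+q}(\chi(\g);N_k).\]
We have shown that $E_2^{1,1}=E_2^{0,2}=0$. Hence $\varinjlim H^3(P;N_k)$ embeds in $\varinjlim H^3(\chi(\g);N_k)=0$. Since $P$ is of type $FP_2$ by Theorem \ref{T1}, it is of type $FP_3$.
\end{proof}

\begin{prop}\label{graded}
If $\g$ is graded by the positive integers and $P$ is of type $FP_3$, then $\chi(\g)$ is of type $FP_3$.
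\end{prop}

\begin{proof}
The algebra $\chi(\g)$ is positively graded. By \cite[Corollary 2.3]{KM2} it is of type $FP_3$ if $H_m(\chi(\g))$ is finite dimensional for $m\le3$. For this it suffices that $H_m(L+D)$ be finitely generated over $S$ for $m\le3$.

Put $\mf s=\rho(L)$. The ideal $\rho(L+D)\simeq\mf s\oplus\g'$ of $P$ has quotient $Q$, so $H_i(\g')\otimes H_p(\mf s)$ is finitely generated for $i+p\le3$. In particular, so is $M\otimes H_2(\mf s)$. By Lemma \ref{support} and Corollary \ref{Wfacts}(1), so is $W\otimes H_2(\mf s)$. As $W\subseteq L'$, the transgression $H_2(\mf s)\to W$ is onto. Hence $M\otimes W$ and $W\otimes W$ are finitely generated as well.

Consider the spectral sequence of the central extension $W\rightarrowtail L\twoheadrightarrow\mf s$. The differential $H_2(\mf s)\otimes\wg^{q-1}W\to\wg^qW$ is the transgression followed by the wedge product, so it is onto for $q\ge1$. Also, $(L+D)/L\simeq\g'$ acts trivially on $H_*(L)$. So $H_m(L+D)$ has a finite filtration by subquotients of the modules
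\[H_i(\g')\otimes H_p(\mf s)\otimes\wg^qW,\qquad i+p+q=m,\quad q=0\ \text{or}\ p\ge1 .\]
Those with $q=0$ were dealt with above. For $m\le3$, the others have $(i,p,q)$ equal to $(0,1,1)$, $(1,1,1)$, $(0,2,1)$ or $(0,1,2)$. They are finitely generated by the previous paragraph, since $H_1(\mf s)$ is finite dimensional.
\end{proof}

Together with Theorem \ref{T1}, these propositions prove part (2) of Theorem \ref{T4}.

\subsection{Proof of Theorem \ref{T3}}
The case $n=1$ is clear, and the case $n=2$ is in \cite{Men1}. Let $n\ge3$ and put $m=\lfloor n/3\rfloor\geq1$.

Suppose that $\g$ is of type $FP_n$ and $\g'$ is of type $FP_m$. By Theorem \ref{sigma}, every unbounded character has depth at least $m+1$. Since $3(m+1)>n$, condition $(\ast_n)$ holds. Also $M$ is finite dimensional, so $\chi(\g)$ is of type $FP_n$ by Theorem \ref{T4}(1).

Conversely, suppose that $\chi(\g)$, and hence $\g$, is of type $FP_n$. An automorphism inducing $-1$ on $Q$ shows that $d(\lambda)=d(-\lambda)$ for all $\lambda$. By Theorem \ref{T4}(2), we have $3d(\lambda)>3$ for all unbounded $\lambda$, so $\g'$ is finitely generated by Theorem \ref{sigma}. Thus $M$ is finite dimensional, and Theorem \ref{T4}(1) gives $3d(\lambda)>n$. This means that $d(\lambda)>m$, and $\g'$ is of type $FP_m$ by Theorem \ref{sigma}. \qed

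\subsection{Large values of \texorpdfstring{$n$}{n}}
Part (3) of Theorem \ref{T4} follows from part (1), Theorem \ref{T2} and the next proposition.

\begin{prop}\label{top}
Suppose that $\chi(\g)$ is of type $FP_n$, where $n\geq2$ and $n>\cd\g'+\dim Q$. Then $W$ is finite dimensional.
\end{prop}

\begin{proof}
Let $a$ be the largest integer with $H_a(\g')\ne0$, and let $q=\dim Q+1$, so that $a+q\le n$. By Corollary \ref{Wfacts}(2) and Lemma \ref{fdideal}, $\h=\chi(\g)/(W\cap D')$ is of type $FP_n$. It suffices to show that the image $V$ of $W$ in $\h$ is finite dimensional.

Let $\bar D$ be the image of $D$ in $\h$. Since $V\cap\bar D'=0$, there is a complement $D_0$ to $V$ in $\bar D$ that contains $\bar D'$. It is a subalgebra, and $\alpha|_{D_0}$ has an inverse $\sigma:\g'\to D_0$. Let $\n_1$, $\n_3$, $\n_{13}$ and $\n$ be the preimages in $\h$ of
\[\g'\oplus0\oplus0,\qquad0\oplus0\oplus\g',\qquad\g'\oplus0\oplus\g',\qquad\g'\oplus\g'\oplus\g',\]
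respectively. These are ideals. From $[L,D]=0$ we see that $\n=\n_{13}\oplus D_0$ as Lie algebras, and that $x\mapsto x-\sigma x$ and $x\mapsto x^\psi-\sigma x$ are homomorphisms on $\g'$. They give $\n_1\simeq\g'\oplus V\simeq\n_3$. Moreover, $H_{a+q}(\n_{13})$ is an $\h$-submodule of $H_{a+q}(\n)$. The latter is finitely generated over the noetherian ring $\mc U(\h/\n)$.

Consider the $\h$-equivariant map between the homology spectral sequences of
\[V\rightarrowtail\n_1\twoheadrightarrow\g'\qquad\text{and}\qquad\n_3\rightarrowtail\n_{13}\twoheadrightarrow\g' .\]
The first one degenerates. Since $[\n_1,\n_3]\subseteq V$ and $[\n_1,V]=0$, each $H_j(\n_3)$ has a finite filtration by $\g'$-submodules with trivial factors. On modules of this kind, $H_p(\g';-)$ vanishes for $p>a$ and is left exact for $p=a$. As $\wg^qV$ embeds in $H_q(\n_3)$, the map on $E^2_{a,q}$,
\[H_a(\g')\otimes\wg^qV\longrightarrow H_a(\g';H_q(\n_3)),\]
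is injective. Its image consists of permanent cycles, and no non-zero differential ends in column $a$. So $H_a(\g')\otimes\wg^qV$ is a subquotient of $H_{a+q}(\n_{13})$, and hence a finitely generated $\h$-module.

The algebra $\h$ acts on the first tensor factor through $\beta_1$ and on the second through $\alpha$. These two maps identify $\h/\n$ with $Q\oplus Q$. As $H_a(\g')\ne0$, it follows that $\wg^qV$ is finitely generated over $S$.

Suppose that $V$ is infinite dimensional. Being finitely generated over $S$, it contains a free submodule $K[x]v$ for some $x\in Q$. Let $e_1,\dots,e_q$ be the elementary symmetric functions in the $q$ operators given by $x$ on the factors of $V^{\otimes q}$. They induce commuting $S$-endomorphisms of $\wg^qV$. These are algebraically independent, because $\wg^q(K[x]v)$ is the module of alternating polynomials in $q$ variables. On the other hand, together with $S$ they generate a commutative algebra that is finite over $S$. Hence $q\le\dim Q$, a contradiction.
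\end{proof}

\section{Examples}\label{examples}

\subsection{Algebras with few generators}
If $\g$ is generated by two elements, then $\wg^3_SA=0$, and Theorem \ref{T5} recovers the result $R=0$ of \cite{Men1}. Thus Theorem \ref{T4}(1) applies to all such algebras of type $FP_n$.

If $\g$ is free, then $R\simeq\partial(\wg^3_SA)$. In rank $3$ this is a free module of rank one over $K[x,y,z]$. In any rank at least $3$ it is non-zero and torsion-free, which gives another proof of the theorem of \cite{Men2} that $R$ is infinite dimensional.

\subsection{The index \texorpdfstring{$\lfloor n/3\rfloor$}{n/3} is optimal}
Fix $m\ge1$. Let $\h$ be the direct sum of the free products $\mf{sl}_2\ast Kt_i$ for $1\le i\le m$. Identify the span $\mf t$ of the $t_i$ with the diagonal matrices, and form the amalgam
\[\g=\h\ast_{\mf t}\mf{gl}_m .\]
Amalgams have the usual short exact sequence of induced modules, and hence Mayer--Vietoris sequences \cite[Theorem A]{KM3}. It follows that $\g$ is of type $FP_\infty$. Also $\dim Q=1$, and an unbounded character $\lambda$ takes the same value, of absolute value greater than $1$, on all the $t_i$.

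By Theorem \ref{sigma}, an unbounded character of a finite dimensional Lie algebra has infinite depth. So for $\mf{sl}_2\ast Kt_i$ the Mayer--Vietoris sequence maps $H_1$ onto the non-zero kernel of $\hU\to\hU/\hU\mf{sl}_2$, and the depth is $1$. By Proposition \ref{product}, $\lambda|_{\h}$ has depth $m$.

Now let $\hU$ be the completed ring of $\g$. By \eqref{bc}, the homology of $\mf t$ and of $\mf{gl}_m$ with coefficients in $\hU_\lambda$ vanishes, so $H_*(\g;\hU_\lambda)\simeq H_*(\h;\hU_\lambda)$. By the Poincar\'e--Birkhoff--Witt theorem, $\mc U(\h)\hot F$ is a direct summand of $\hU$ as a right module over itself. So \eqref{bc} gives $d(\lambda)=m$.

Therefore $\g'$ is of type $FP_{m-1}$, and $\chi(\g)$ is of type $FP_{3m-1}$ by Theorem \ref{T3}. However, $(\ast_{3m})$ fails. So $\chi(\g)$ is not of type $FP_{3m}$, by Theorem \ref{T4}(2) if $m=1$ and by Theorem \ref{T4}(1) if $m\geq2$.

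\subsection{Modules supported on a parabola}
Let the abelian Lie algebra $Q=Kx\oplus Ky$ act on $V=K[s]^k$, with $x$ acting as $s$ and $y$ as $s^2+1$. Let $\mf f(V)$ be the free Lie algebra on the vector space $V$, and put
\[\g_k=\mf f(V)\rtimes Q .\]
As $QV=V$, we have $\g_k'=\mf f(V)$ and $M=V$. The enveloping algebra of $\mf f(V)$ is the tensor algebra on $V$, which gives an exact sequence
\[0\to\mc U(\g_k)\otimes_SV\to\mc U(\g_k)\otimes_SK\to K\to0 .\]
Hence $\g_k$ is of type $FP_\infty$. For unbounded $\lambda$ we have $H_*(Q;\hU_\lambda)=0$, and so
\[H_i(\g_k;\hU_\lambda)\simeq\Tor^S_{i-1}(\hU_\lambda,V).\]

The element $f=y-x^2-1$ annihilates $V$. It acts on $\hU_\lambda$ as right multiplication by
\[\big(\lambda(y)-\lambda(x)^2\big)+\big(f-2\lambda(x)x\big).\]
Put $c=\max(1,|\lambda(x)|)$. If $|\lambda(y)-\lambda(x)^2|>c$, this element is invertible, so $d(\lambda)=\infty$. Likewise, $d(-\lambda)=\infty$ if $|\lambda(y)+\lambda(x)^2|>c$. If both inequalities fail, then $|2\lambda(x)^2|\le c$. This forces $|\lambda(x)|\le1$ and then $|\lambda(y)|\le1$, which is impossible for unbounded $\lambda$. Thus $(\ast_n)$ holds for all $n$, and $\chi(\g_k)/W$ is of type $FP_\infty$.

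For $k=1$ we have $\wg^2_SM=0$. So $\chi(\g_1)$ is of type $FP_\infty$, although $\g_1'$ is not finitely generated. The automorphism in the converse part of Theorem \ref{T3} therefore cannot be omitted.

For $k=2$ we have $\wg^2_SM\simeq K[s]$, so $W$ is infinite dimensional. Since $\cd\g_2'+\dim Q=3$, Proposition \ref{top} shows that $\chi(\g_2)$ is not of type $FP_4$. This completes the proof of Theorem \ref{T4}.

\end{document}
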